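\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Green's Operators and Canonical Center Dynamics]{Green's Operators and Canonical Center Dynamics for Long-Range Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

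\begin{abstract}
We give a short proof of the center reduction theorem of Li, Wang, You and Zhou for long-range operators with analytic hopping and small potential over an arbitrary topological dynamical system. The theorem provides a partially hyperbolic splitting of the fibered solution bundle whose center is finite-dimensional, globally trivial, and as regular as the potential. We obtain the splitting in closed form, by cutting a solution at the origin and correcting the two halves with the inverses of the operator on two exponentially weighted spaces. The center projection is close to the unperturbed one, and this gives both the dimension and a global frame. The proof rests on Laurent and Neumann series. It uses no transfer operator and no finite-range approximation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The eigenvalue equation of a finite-range ergodic operator is a linear recurrence, and so can be studied through a matrix cocycle. When the hopping has infinite range there is no transfer matrix. One may still hope to find a cocycle that describes the slowly growing solutions, since these are the ones that matter for the spectrum.

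Let $T$ be a homeomorphism of a compact metric space $\Omega$. We study the operators
\begin{equation}\label{eq:op}
(\mathbf L_{V,\varepsilon W,T,\theta}u)_n=\sum_{k\in\Z}\widehat v_k u_{n+k}+\varepsilon W(T^n\theta)u_n,\qquad n\in\Z,\quad\theta\in\Omega,
\end{equation}
where $V(z)=\sum_k\widehat v_kz^k$ is holomorphic for $e^{-h}<|z|<e^h$ and real on the unit circle. If $T$ is a circle rotation and $\varepsilon W(\theta)=2\cos2\pi\theta$, then \eqref{eq:op} is the Aubry dual \cite{AA} of the quasi-periodic Schr\"odinger operator with potential $V$.

In that setting, Ge--Jitomirskaya--You--Zhou \cite{GJYZ} proved that the dual cocycle of a trigonometric polynomial $V$ is partially hyperbolic. Ge--Jitomirskaya \cite{GJ} showed that the center dynamics converges under polynomial approximation, and so obtained a center cocycle for analytic $V$. Their construction is an ingredient in recent work on the Ten Martini Problem \cite{GJY1,GJY2}.

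Li--Wang--You--Zhou \cite{LWYZ} treated general $(\Omega,T)$ and general $W$, for small $\varepsilon$. Their main theorem splits the solutions of the infinite-range equation into unstable, center and stable parts, and trivializes the center. They apply it to Anderson localization and to the regularity of the integrated density of states, and the method is developed further in \cite{LWWZ}. Their proof combines Riesz projections of a transfer operator with uniform estimates for finite-range truncations. We show that the whole theorem follows from one explicit decomposition, formula \eqref{eq:split} below.

\subsection{Partial hyperbolicity in the fibered solution bundle}

We use the framework of \cite{LWYZ}, in which regularity in $\theta$ is measured by a function algebra.

\begin{definition}\label{def:adm}
A complex Banach algebra $\fA$ of bounded functions on $\Omega$ is \emph{admissible} if it contains the constants, $\|1\|_\fA=1$, $\sup|f|\le\|f\|_\fA$ for all $f\in\fA$, and $f\mapsto f\circ T$ is an isometric automorphism of $\fA$.
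\end{definition}

In \cite{LWYZ} the algebra must also be inverse-closed. We do not need this. Fix $0<\xi<h$ throughout. For $t\in\R$ let
$$
\cX_t=\Bigl\{u\in\C^\Z:\ \|u\|_t:=\sum_{n\in\Z}|u_n|e^{-t|n|}<\infty\Bigr\},
$$
and let $S$ be the shift, $(Su)_n=u_{n+1}$.

\begin{definition}
The \emph{fibered solution bundle} at energy $E$ is the subset of $\Omega\times\cX_\xi$ with fibers
$$
\cM(\theta)=\{u\in\cX_\xi:\ \mathbf L_{V,\varepsilon W,T,\theta}u=Eu\}.
$$
It carries the dynamics $(\theta,u)\mapsto(T\theta,Su)$.
\end{definition}

Let $2m=2m(E)$ be the number of zeros of $V-E$ on the unit circle, counted with multiplicity. For this to make sense we assume $V\not\equiv E$, as is implicit in \cite{LWYZ}. Write
$$
\Pi u=(u_0,\dots,u_{2m-1})^\top\in\C^{2m}.
$$
The following is \cite[Theorem 1.1]{LWYZ}, with an explicit trivialization.

\begin{theorem}\label{thm:main}
Let $\fA$ be admissible, $W\in\fA$ and $E\in\R$. There is $\varepsilon_0>0$ such that, for $|\varepsilon|<\varepsilon_0$ and all $\theta\in\Omega$,
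$$
\cM(\theta)=\cM^u(\theta)\oplus\cM^c(\theta)\oplus\cM^s(\theta),\qquad S\cM^\sharp(\theta)=\cM^\sharp(T\theta)\quad(\sharp=u,c,s),
$$
and the following hold.
\begin{enumerate}
\item \emph{Partial hyperbolicity.} There are $0<r_s<r_-<1<r_+<r_u$ and $C_*>0$ such that, for all $\theta$ and all $n\ge0$, in the norm of $\cX_\xi$,
\begin{align*}
\|S^n|_{\cM^s(\theta)}\|&\le C_*r_s^n, & \|S^{-n}|_{\cM^u(\theta)}\|&\le C_*r_u^{-n},\\
\|S^n|_{\cM^c(\theta)}\|&\le C_*r_+^n, & \|S^{-n}|_{\cM^c(\theta)}\|&\le C_*r_-^{-n}.
\end{align*}
\item \emph{Center bundle.} Every $\cM^c(\theta)$ has dimension $2m$, and $(\theta,u)\mapsto(\theta,\Pi u)$ is a global trivialization of the center bundle. It is a homeomorphism onto $\Omega\times\C^{2m}$ when $W$ is continuous.
\item \emph{Center cocycle.} The center bundle has a global frame $U_\varepsilon$, made of $2m$ sections with values in $\cX_\xi$ and coordinates in $\fA$. There is $C_\varepsilon\in\mathrm{GL}(2m,\fA)$ with
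$$
SU_\varepsilon(\theta)=U_\varepsilon(T\theta)C_\varepsilon(\theta),\qquad\theta\in\Omega.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
We add three comments on the statement.
\begin{enumerate}
\item One can take $\varepsilon_0=\delta/\|W\|_\fA$, where $\delta$ depends only on $V$, $E$ and the fixed weight $\xi$. The potential $W$ may be complex.
\item The estimates in (1) determine the splitting (Remark \ref{rem:unique}). Our center bundle is therefore the Canonical Center Bundle of \cite{LWYZ}.
\item The spectral applications in \cite{LWYZ} need further arguments, which we do not revisit.
\end{enumerate}
\end{remark}

For translations of a torus we recover \cite[Corollary 1.1]{LWYZ}.

\begin{corollary}\label{cor:torus}
Let $\Omega=\T^d$ and $T\theta=\theta+\alpha$, and let $W$ be bounded and holomorphic on a strip $|\operatorname{Im}\theta|<h'$. For small $\varepsilon$, the frame $U_\varepsilon$ and the matrices $C_\varepsilon^{\pm1}$ are holomorphic on that strip, and $C_\varepsilon=C_0+O(|\varepsilon|)$ uniformly there. The matrix $C_0$ is constant, and its eigenvalues are the zeros of $V-E$ on the unit circle. Moreover, $U_\varepsilon$ and $C_\varepsilon$ extend holomorphically in the energy to a disc about $E$ that does not depend on $\varepsilon$.
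\end{corollary}

\section{Strategy of the Proof}

\subsection{Cutting a solution at the origin}

Write $L$ for the operator \eqref{eq:op} minus $E$. For a sequence $u$, let $u^+$ and $u^-$ be its restrictions to $n\ge0$ and to $n<0$, extended by zero. Define
\begin{equation}\label{eq:B}
Bu=V(S)u^+-(V(S)u)^+,\qquad V(S)=\sum_k\widehat v_kS^k .
\end{equation}
If $Lu=0$, then $Lu^+=Bu=-Lu^-$. Only hopping across the origin contributes to $Bu$, so $Bu$ decays exponentially in both directions even when $u$ grows.

For small $t>0$, the function $V-E$ has no zeros on the circles $|z|=e^{\pm t}$. If $\varepsilon$ is small, $L$ therefore has an inverse $G_{\pm t}$ on the sequences that are summable against $e^{\mp tn}$. We call these inverses Green's operators, and write
\begin{equation}\label{eq:split}
u=\underbrace{(u^+-G_tBu)}_{\text{unstable}}+\underbrace{(G_t-G_{-t})Bu}_{\text{center}}+\underbrace{(u^-+G_{-t}Bu)}_{\text{stable}}.
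\end{equation}
Each term solves the equation. The first decays at $-\infty$, the last decays at $+\infty$, and the middle one grows at most like $e^{t|n|}$.

\subsection{Dimension and global frame}

The operator $P=(G_t-G_{-t})B$ is a projection of the fixed space $\cX_\xi$ onto the center fiber. Since $B$ involves neither the potential nor the phase, $P$ is within $O(|\varepsilon|)$ of its value at $\varepsilon=0$. It therefore has the same rank, and it maps a basis of the unperturbed center to a global frame.

\subsection{Relation to earlier work}

The proof in \cite[Sections 4--7]{LWYZ} constructs Riesz projections of Mather's transfer operator \cite{Mather} on a space of sections and shows that they act fiberwise. To find the center dimension, it truncates $V$, proves partial hyperbolicity of the companion cocycles uniformly in the truncation, and passes to the limit. The frame is controlled by Hermite interpolation and Gram matrix estimates. Formula \eqref{eq:split} replaces all these steps.

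We keep two things from \cite{LWYZ}. One is the space $\cX_\xi$, whose weight goes back to \cite{LXZ}. The other is inversion on zero-free circles by Laurent and Neumann series: Lemma \ref{lem:green} is a lattice version of their inversion of the symbol operator. The difference $G_t-G_{-t}$ is also implicit in their contour integrals.

Deducing a dichotomy from the solvability of the inhomogeneous equation is the classical method of Perron \cite{Perron}; see \cite{Coppel}. For differential equations with both advanced and retarded terms, dichotomies were constructed in \cite{HSS,MV}, and for infinite range in \cite{SH}. The commutator $B$ plays the role of the Wronskian, or of the Hale form in that theory. Faye--Scheel \cite{FS} construct center manifolds for nonlocal equations directly in weighted spaces of trajectories, which is also our point of view. The comparison of ranks of nearby projections is standard \cite{Kato}. Our contribution is to combine these ideas into a direct proof of Theorem \ref{thm:main}. No result from these works is used below.

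\section{The Symbol and the Green's Operators}

\subsection{Notations}

For $|\tau|\le\xi$ let
$$
\cY_\tau=\Bigl\{u\in\C^\Z:\ \|u\|_{\cY_\tau}:=\sum_{n\in\Z}|u_n|e^{-\tau n}<\infty\Bigr\}.
$$
Then
\begin{equation}\label{eq:norms}
\|u\|_\xi\le\|u\|_{\cY_\tau}\le\|u\|_{-\xi},\qquad \|S^nu\|_{\cY_\tau}=e^{\tau n}\|u\|_{\cY_\tau}\quad(n\in\Z).
\end{equation}
For $0<t\le\xi$, the space $\cX_t$ contains $\cY_t$ and $\cY_{-t}$. It consists of the $u$ with $u^+\in\cY_t$ and $u^-\in\cY_{-t}$, and $S^k$ has norm at most $e^{t|k|}$ on it.

If $F(z)=\sum F_kz^k$ is holomorphic near the circle $|z|=e^\tau$, then $F(S)=\sum F_kS^k$ has norm at most $\sum|F_k|e^{\tau k}$ on $\cY_\tau$. Likewise $F(S)$ is bounded on $\cX_t$ if $F$ is holomorphic near the annulus $e^{-t}\le|z|\le e^t$. In both cases $F\mapsto F(S)$ is multiplicative, because the series converge absolutely.

Replacing $|u_n|$ by $\|u_n\|_\fA$ in the norms defines the spaces $\cX_\xi(\fA)$ and $\cY_\tau(\fA)$ of $\fA$-valued sequences.

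It is convenient to work with an arbitrary $q\in\fA$ in place of $\varepsilon W$. Put
$$
L_\theta=V(S)-E+q_\theta,\qquad (q_\theta u)_n=q(T^n\theta)u_n,\qquad \cM(\theta)=\ker L_\theta\cap\cX_\xi .
$$
The operator $L_\theta$ is bounded on $\cX_\xi$ and on each $\cY_\tau$, and $SL_\theta=L_{T\theta}S$. A superscript $0$ refers to $q=0$.

\subsection{Zeros of the symbol}

The zeros of $V-E$ are isolated. We can therefore fix $0<a<b<\xi$ such that all its zeros in $e^{-b}\le|z|\le e^b$ lie on the unit circle. Let $p$ be the monic polynomial of degree $2m$ with these zeros.

\begin{lemma}\label{lem:free}
For $t\in\{a,b\}$, the kernel of $V(S)-E$ in $\cX_t$ is the space of all solutions of $p(S)u=0$. This space has dimension $2m$, and has a basis $U^0$ with $\Pi U^0=I$.
\end{lemma}

\begin{proof}
Write $V-E=gp$. Both $g$ and $1/g$ are holomorphic near $e^{-b}\le|z|\le e^b$, so $g(S)$ is invertible on $\cX_t$. Hence $V(S)-E$ and $p(S)$ have the same kernel there. Since $p(0)\ne0$, the recurrence $p(S)u=0$ has exactly one solution for each value of $\Pi u$. Its solutions are combinations of sequences $n^j\lambda^n$ with $|\lambda|=1$, so they all lie in $\cX_t$.
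\end{proof}

Here and below, a basis is written as a matrix with rows indexed by $\Z$ and $2m$ columns.

\subsection{Green's operators}

\begin{lemma}\label{lem:green}
There is $K=K(V,E,a,b)$ such that the following hold for $\|q\|_\fA\le1/(2K)$ and $\tau\in\{\pm a,\pm b\}$.
\begin{enumerate}
\item For every $\theta$, the operator $L_\theta$ has an inverse $G_\tau(\theta)$ on $\cY_\tau$, with
$$
\|G_\tau(\theta)\|\le2K,\qquad\|G_\tau(\theta)-G_\tau^0\|\le2K^2\|q\|_\fA .
$$
\item For $f\in\cY_\tau$, the section $\theta\mapsto G_\tau(\theta)f$ belongs to $\cY_\tau(\fA)$. Its distance there from the constant section $G^0_\tau f$ is at most $2K^2\|q\|_\fA\|f\|_{\cY_\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $1/(V-E)=\sum_k\gamma_{\tau,k}z^k$ near $|z|=e^\tau$, and let $K=\max_\tau\sum_k|\gamma_{\tau,k}|e^{\tau k}$. Then $G^0_\tau=\sum_k\gamma_{\tau,k}S^k$ inverts $V(S)-E$ on $\cY_\tau$ and has norm at most $K$. Since $\|q_\theta\|\le\|q\|_\fA$, part (1) follows from the Neumann series
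\begin{equation}\label{eq:neumann}
G_\tau(\theta)=\sum_{j\ge0}(-G^0_\tau q_\theta)^jG^0_\tau .
\end{equation}
On $\cY_\tau(\fA)$, the operator $G^0_\tau$ again has norm at most $K$. Multiplying the $n$-th coordinate by $q\circ T^n$, for every $n$, is an operator of norm at most $\|q\|_\fA$, by admissibility. So the same series converges on $\cY_\tau(\fA)$ with the same bounds. Evaluating it at $\theta$ gives back \eqref{eq:neumann}, which proves (2).
\end{proof}

\section{Splitting of the Fibered Solution Bundle}

In this section $\|q\|_\fA\le1/(2K)$ and $t\in\{a,b\}$. We define the three subspaces by their growth:
\begin{align*}
\cM^u_t(\theta)&=\{u\in\cM(\theta):\ u^-\in\cY_t\},\\
\cM^c_t(\theta)&=\{u\in\cM(\theta):\ u^+\in\cY_t,\ u^-\in\cY_{-t}\}=\cM(\theta)\cap\cX_t,\\
\cM^s_t(\theta)&=\{u\in\cM(\theta):\ u^+\in\cY_{-t}\}.
\end{align*}
These conditions concern only the tails of $u$, so $S\cM^\sharp_t(\theta)=\cM^\sharp_t(T\theta)$. Put $N=\sum_k|\widehat v_k|e^{\xi|k|}$, which is finite since $\xi<h$, and $C_*=1+2KN$.

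\begin{proposition}\label{prop:split}
For every $\theta\in\Omega$:
\begin{enumerate}
\item $\cM(\theta)=\cM^u_t(\theta)\oplus\cM^c_t(\theta)\oplus\cM^s_t(\theta)$.
\item $P_t(\theta):=(G_t(\theta)-G_{-t}(\theta))B$ is a bounded projection of $\cX_\xi$ onto $\cM^c_t(\theta)$.
\item For $n\ge0$, the norms of $S^n$ on $\cM^s_t(\theta)$ and of $S^{-n}$ on $\cM^u_t(\theta)$ are at most $C_*e^{-tn}$. The norms of $S^{\pm n}$ on $\cM^c_t(\theta)$ are at most $C_*e^{tn}$.
\end{enumerate}
\end{proposition}

The proof depends on the following properties of the operator $B$ in \eqref{eq:B}.

\begin{lemma}\label{lem:cut}
Let $\tau\in\{\pm a,\pm b\}$. Then $\|Bu\|_{\cY_\tau}\le N\|u\|_\xi$ for all $u\in\cX_\xi$. If $u\in\cM(\theta)$, then $L_\theta u^+=Bu=-L_\theta u^-$, and
\begin{equation}\label{eq:half}
u^+\in\cY_\tau\ \Longrightarrow\ G_\tau(\theta)Bu=u^+,\qquad\quad u^-\in\cY_\tau\ \Longrightarrow\ G_\tau(\theta)Bu=-u^-.
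\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of $\{n\ge0\}$. Then
$$
(Bu)_n=\sum_j\widehat v_{j-n}(\chi_j-\chi_n)u_j .
$$
If $\chi_j\ne\chi_n$, then $|n|=|j-n|-|j|$. Hence, by \eqref{eq:norms},
$$
\|Bu\|_{\cY_\tau}\le\sum_n e^{\xi|n|}|(Bu)_n|\le\sum_j|u_j|e^{-\xi|j|}\sum_n|\widehat v_{j-n}|e^{\xi|j-n|}=N\|u\|_\xi .
$$
The diagonal operator $q_\theta-E$ commutes with the cutoff, so $Bu=L_\theta u^+-(L_\theta u)^+$. If $L_\theta u=0$, this gives $Bu=L_\theta u^+=-L_\theta u^-$. Finally, \eqref{eq:half} holds because $G_\tau(\theta)$ is the inverse of $L_\theta$ on $\cY_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We omit $\theta$.

(1) Let $u\in\cM$, and consider the three terms in \eqref{eq:split}. They lie in $\cX_\xi$. They are annihilated by $L$, because $Lu^\pm=\pm Bu$ and $LG_{\pm t}Bu=Bu$. The first agrees on $n<0$ with $-G_tBu\in\cY_t$, so it lies in $\cM^u_t$. The last agrees on $n\ge0$ with $G_{-t}Bu\in\cY_{-t}$, so it lies in $\cM^s_t$. The middle one is in $\cY_t+\cY_{-t}\subset\cX_t$, so it lies in $\cM^c_t$.

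To see that the sum is direct, note that $u^-\in\cY_t$ implies $u^-\in\cY_{-t}$, and $u^+\in\cY_{-t}$ implies $u^+\in\cY_t$. So \eqref{eq:half} gives
$$
(G_tBu,\ G_{-t}Bu)=
\begin{cases}
(-u^-,\,-u^-),&u\in\cM^u_t,\\
(u^+,\,-u^-),&u\in\cM^c_t,\\
(u^+,\,u^+),&u\in\cM^s_t.
\end{cases}
$$
The terms of \eqref{eq:split} are then $(u,0,0)$, $(0,u,0)$ and $(0,0,u)$, respectively. Since they depend linearly on $u$, the sum is direct.

(2) The operator $P_t$ is bounded on $\cX_\xi$ by Lemmas \ref{lem:green} and \ref{lem:cut}. For any $u\in\cX_\xi$ we have $LP_tu=Bu-Bu=0$ and $P_tu\in\cX_t$, so $P_tu\in\cM^c_t$. We have just seen that $P_t$ is the identity on $\cM^c_t$.

(3) Let $u\in\cM$, $n\ge0$ and $\tau=\pm t$. If $u^+\in\cY_\tau$, then $\|u^+\|_{\cY_\tau}\le2KN\|u\|_\xi$ by \eqref{eq:half}. The shift $S^n$ moves $u^-$ away from the origin, so $\|S^nu^-\|_\xi=e^{-\xi n}\|u^-\|_\xi$. With \eqref{eq:norms}, this gives
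$$
\|S^nu\|_\xi\le e^{\tau n}\|u^+\|_{\cY_\tau}+e^{-\xi n}\|u^-\|_\xi\le C_*e^{\tau n}\|u\|_\xi .
$$
If $u^-\in\cY_\tau$, the same argument gives
$$
\|S^{-n}u\|_\xi\le e^{-\tau n}\|u^-\|_{\cY_\tau}+e^{-\xi n}\|u^+\|_\xi\le C_*e^{-\tau n}\|u\|_\xi .
$$
Apply the first bound with $\tau=-t$ on $\cM^s_t$ and with $\tau=t$ on $\cM^c_t$. Apply the second with $\tau=t$ on $\cM^u_t$ and with $\tau=-t$ on $\cM^c_t$.
\end{proof}

\section{Global Trivialization and the Center Cocycle}

\subsection{The center frame}

We now compare $P_t(\theta)$ with $P^0_t$. Implied constants depend only on $V,E,\xi,a,b$.

\begin{proposition}\label{prop:frame}
There is $\delta=\delta(V,E,\xi,a,b)>0$ such that, for $\|q\|_\fA<\delta$ and all $\theta$, the spaces $\cM^c_a(\theta)$ and $\cM^c_b(\theta)$ coincide and have dimension $2m$. They have a basis $U(\theta)$ with $\Pi U(\theta)=I$. The columns of $U$ belong to $\cX_\xi(\fA)$, and $U=U^0+O(\|q\|_\fA)$ in that space.
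\end{proposition}

\begin{proof}
Take $\delta\le1/(2K)$ with $4K^2N\delta\le1$. By Lemmas \ref{lem:green}(1) and \ref{lem:cut},
$$
\|P_b(\theta)-P^0_b\|\le4K^2N\|q\|_\fA<1\qquad\text{on }\cX_\xi .
$$
If $u\in\cM^c_b(\theta)$ and $P^0_bu=0$, then $u=(P_b(\theta)-P^0_b)u$, and so $u=0$. Thus $P^0_b$ is injective on $\cM^c_b(\theta)$. Its range has dimension $2m$ by Lemma \ref{lem:free}, so
\begin{equation}\label{eq:upper}
\dim\cM^c_b(\theta)\le2m .
\end{equation}

Next put $\widetilde U(\theta)=P_a(\theta)U^0$, whose columns lie in $\cM^c_a(\theta)$. By Lemma \ref{lem:free}, $P^0_aU^0=U^0$. Apply Lemma \ref{lem:green}(2) to the columns of $BU^0$, which do not depend on $\theta$. It shows that the columns of $\widetilde U$ belong to $\cX_\xi(\fA)$, and that $\widetilde U=U^0+O(\|q\|_\fA)$ there. Hence $\Pi\widetilde U=I+O(\|q\|_\fA)$ in the Banach algebra of $2m\times2m$ matrices over $\fA$. After decreasing $\delta$, this matrix is invertible by a Neumann series. Define
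$$
U=\widetilde U\,(\Pi\widetilde U)^{-1}.
$$
Then $U$ has the stated regularity and estimate, and $\Pi U(\theta)=I$. In particular, its columns are $2m$ independent vectors in $\cM^c_a(\theta)\subset\cM^c_b(\theta)$. By \eqref{eq:upper} they span both spaces.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Take $q=\varepsilon W$ and $\varepsilon_0=\delta/\|W\|_\fA$ (any $\varepsilon_0$ will do if $W=0$). Put $\cM^\sharp=\cM^\sharp_b$, $U_\varepsilon=U$, and
\begin{equation}\label{eq:radii}
r_s=e^{-b},\qquad r_-=e^{-a},\qquad r_+=e^a,\qquad r_u=e^b .
\end{equation}

(1) Proposition \ref{prop:split} with $t=b$ gives the invariant splitting and the stable and unstable estimates. Since $\cM^c_b=\cM^c_a$, the same proposition with $t=a$ gives the center estimates.

(2) By Proposition \ref{prop:frame}, $\Pi$ maps $\cM^c(\theta)$ isomorphically onto $\C^{2m}$, with inverse $U(\theta)$. If $W$ is continuous, we may replace $\fA$ by its closed subalgebra $\fA\cap C^0(\Omega)$, which is admissible. The columns of $U$ are then uniformly convergent series of continuous $\cX_\xi$-valued functions. So the trivialization and its inverse are continuous.

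(3) Every $u\in\cM^c(T\theta)$ equals $U(T\theta)\Pi u$. Applied to the columns of $SU(\theta)$, this gives
$$
SU(\theta)=U(T\theta)C_\varepsilon(\theta),\qquad C_\varepsilon(\theta):=\Pi SU(\theta).
$$
In the same way, $C_\varepsilon(\theta)^{-1}=\Pi S^{-1}U(T\theta)$. The entries of these two matrices are coordinates of $U$ and of $U\circ T$, so they belong to $\fA$. \qed

\subsection*{Proof of Corollary \ref{cor:torus}}
The bounded holomorphic functions on the strip, with the supremum norm, form an admissible algebra. Theorem \ref{thm:main} and Proposition \ref{prop:frame} give the holomorphy and the bound $C_\varepsilon-C_0=\Pi S(U-U^0)=O(|\varepsilon|)$. By Lemma \ref{lem:free}, $C_0=\Pi SU^0$ is the companion matrix of $p$.

For a nearby energy $\zeta\in\C$, take $q=\varepsilon W+E-\zeta$, so that $L_\theta=\mathbf L_{V,\varepsilon W,T,\theta}-\zeta$. If $|\varepsilon|\,\|W\|_\fA$ and $|\zeta-E|$ are both less than $\delta/2$, the Neumann series defining $U$ converge locally uniformly in $\zeta$. Hence $U_\varepsilon$ and $C_\varepsilon$ are holomorphic in $\zeta$. \qed

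\subsection{Comparison with the Canonical Center Bundle}

The two remarks below are not needed for the theorem. They relate our bundle to the earlier constructions.

\begin{remark}\label{rem:unique}
Suppose that $\cM(\theta)=\cN^u\oplus\cN^c\oplus\cN^s$ satisfies the estimates of Theorem \ref{thm:main}(1) with the radii \eqref{eq:radii}. Since $|u_n|\le\|S^nu\|_\xi$, we get
$$
\cN^u\subset\cM^u_a(\theta),\qquad\cN^c\subset\cM^c_b(\theta)=\cM^c_a(\theta),\qquad\cN^s\subset\cM^s_a(\theta).
$$
Both triples are direct decompositions of $\cM(\theta)$, so these inclusions are equalities. Thus there is only one such splitting. In particular, ours agrees with the one defined by Riesz projections in \cite{LWYZ} for the same radii.
\end{remark}

\begin{remark}
Let $V_l=\sum_{|k|\le l}\widehat v_kz^k$ and $\eta_l=\sum_{|k|>l}|\widehat v_k|e^{\xi|k|}$. Replacing $V$ by $V_l$ changes $L_\theta$ on $\cY_{\pm b}$, and $B:\cX_\xi\to\cY_{\pm b}$, by at most $\eta_l$ in norm. For large $l$ the inverses $G_{\pm b}$ therefore persist, and Proposition \ref{prop:split} uses nothing else about the zeros of the symbol. We obtain projections $P_{b,l}(\theta)$ onto the finite-range center spaces, with
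$$
\sup_\theta\|P_{b,l}(\theta)-P_b(\theta)\|=O(\eta_l).
$$
The gap between the ranges of two projections is at most the norm of their difference. So these spaces converge to $\cM^c(\theta)$ in the gap metric, exponentially fast and uniformly in $\theta$; compare \cite[Section 7.3]{LWYZ}.
\end{remark}

\end{document}
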